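\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{natbib}
\usepackage{parskip}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\pow}{pow}

\title{Power and freedom in assignment rules\\ without non-bossiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bilateral power of an assignment rule is the largest number of objects among which one agent can move another by changing her report. Basteck and Lojkine studied efficient and group-strategy-proof rules for $n$ agents and $n$ objects. They showed that bilateral power two characterises bipolar serial dictatorships and that, for $n\geq4$, giving every agent an unrestricted choice at some profile forces bilateral power $n$. We settle both questions under individual strategy-proofness, for any number $m\geq n$ of objects. The characterisation extends to every market but one: with three agents and three objects there are exactly 42 further rules. The second result does not extend. Every agent can be given an unrestricted choice at some profile while bilateral power is at most three, and three is optimal whenever $n\geq 3$ and $m\geq4$.
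\end{abstract}

\section{Introduction}

A rule that assigns objects to agents also distributes influence among them. \citet{BL} measure this influence by menus. Holding the other reports fixed, an agent's freedom is the set of objects she can obtain, and her power over a second agent is the set of objects she can cause that agent to receive. We call the largest size of a set of the second kind the \emph{bilateral power} of the rule. Efficiency forces it to be at least two.

For efficient and group-strategy-proof rules with $n$ agents and $n$ objects, Basteck and Lojkine prove two characterisations. Bilateral power equals two exactly for bipolar serial dictatorships (their Theorem~4). For $n\geq4$, every agent can choose among all objects at some profile exactly under top trading cycles, where bilateral power equals $n$ (their Theorem~3). Offering everyone the possibility of complete freedom thus takes bilateral power from its minimum to its maximum.

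Group-strategy-proofness amounts to strategy-proofness together with non-bossiness \citep{Papai}, which forbids an agent to affect others without affecting herself. Non-bossiness is already a restriction on power over others. One would therefore like to know which of these conclusions follow from efficiency and individual incentives, and which depend on that additional restriction. This paper answers the question for any $m\geq n$ objects.

Our first result lists all efficient and strategy-proof rules with bilateral power two (Theorem~\ref{thm:main}). Unless $n=m=3$, they are the bipolar serial dictatorships, so non-bossiness is a consequence of the other properties. If $n=m=3$, there are exactly 42 more, all of them bossy. Six of these treat the agents symmetrically and give each of them complete freedom at some profile.\footnote{The sentence introducing Theorem~4 in \citet{BL} speaks of efficient and strategy-proof rules, whereas the theorem and its proof assume group-strategy-proofness. Theorem~\ref{thm:main} shows that, in their model, the stronger statement holds if and only if $n\neq3$.}

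Our second result shows that the cost of freedom is much lower once bossiness is allowed. In every market there is an efficient and strategy-proof rule with bilateral power at most three that gives each agent complete freedom at some profile (Theorem~\ref{thm:three}). Together, the two theorems determine the least bilateral power compatible with any given number of such agents (Corollary~\ref{cor:frontier}).

\paragraph{Literature review}
The closest work is \citet{BL}, from which we take the concepts and the questions. Their proofs use the classification of efficient and group-strategy-proof rules by \citet{PU} and \citet{Bade}. We know of no such classification without non-bossiness, and we argue directly from the axioms. In particular, we obtain an independent proof of their Theorem~4.

Bipolar serial dictatorships are due to \citet{BDE}. Non-bossiness goes back to \citet{SS} and is assumed in the characterisations of \citet{Svensson} and \citet{Papai}; \citet{Thomson} questions its justifications. \citet{Ma} characterises top trading cycles without it, but takes endowments as given. In voting, \citet{MS} derive dictatorship from efficiency and a different bound on how outcomes respond to reports. Reading priorities off conflicts over a single object, as we do below, is a familiar device; see for instance \citet{EK}.

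\paragraph{Outline of the paper}
Section~\ref{sec:setting} introduces the model. Section~\ref{sec:minimal} states the classification and develops its main tools. Section~\ref{sec:freedom} treats complete freedom. The proof of the classification is completed in two appendices.

\section{Setting}\label{sec:setting}

\subsection*{Assignments and menus}

There is a set $N$ of $n\geq2$ agents and a finite set $O$ of $m\geq n$ objects. An \emph{assignment} is an injection $\mu:N\to O$. Each agent $i$ may report any strict ranking $R_i$ of $O$. Her \emph{top} is the object she ranks first, and $R_i:xy\dots$ means that she ranks $x$ first and $y$ second. A \emph{rule} $\phi$ maps profiles of rankings to assignments. It is \emph{efficient} if $\phi(R)$ is never Pareto-dominated at $R$, and \emph{strategy-proof} if no single agent ever gains by misreporting.

Following \citet{BL}, let
\[
\M_{i|j}(R_{-i})=\{\phi_j(R_i,R_{-i})\mid R_i\text{ a ranking of }O\},
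\]
and call $\M_{i|i}(R_{-i})$ the \emph{menu} of $i$. The set of profiles with a given $R_{-i}$ is a \emph{line} of agent $i$. She is \emph{non-bossy} on this line if her own object determines the whole assignment along it. A rule is \emph{bossy} if this fails for some agent on some line.

\begin{definition}[Bilateral power and potential freedom]
The \emph{bilateral power} of $\phi$ is
\[
\pow(\phi)=\max_{i\neq j}\ \max_{R_{-i}}\ |\M_{i|j}(R_{-i})|.
\]
Agent $i$ is \emph{potentially free} if $\M_{i|i}(R_{-i})=O$ for some $R_{-i}$.
\end{definition}

A rule is strategy-proof if and only if each agent always receives her best object in her menu \citep{Hammond}. In that case, an object is in her menu if and only if she receives it when she ranks it first, however she ranks the others. We use this throughout.

\subsection*{Serial dictatorships}

In the \emph{serial dictatorship} for an order of the agents, each in turn picks her best remaining object. An assignment is efficient if and only if it results from some order \citep{AS}.\footnote{The argument covers $m>n$. In an efficient assignment someone receives her top: otherwise some top is unassigned, or pointing to the holders of tops yields an improving cycle. Put her first and repeat. Conversely, the first agent at whom another assignment differs from a serial dictatorship is worse off under it.} In particular, if all tops are distinct, everyone receives her top.

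This fact also lets us pass to smaller markets. Take $S\subseteq N$ and $B\subseteq O$ with $|S|=|B|$. Fix reports for the agents outside $S$ whose tops are distinct and lie outside $B$. Let the agents in $S$ rank $B$ in any way, followed by $O\setminus B$ in a fixed order. Every serial dictatorship, and hence every efficient rule $\phi$, then assigns $B$ to $S$. We call the induced rule a \emph{restriction} of $\phi$ to $(S,B)$. It inherits efficiency, strategy-proofness and any upper bound on bilateral power.

\begin{definition}[Bipolar serial dictatorship]
Label the agents $1,\dots,n$. Call agents $1$ and $2$ the \emph{poles}, and let each object be owned by one of them. The associated \emph{bipolar serial dictatorship} lets the agents pick in the order $2,1,3,\dots,n$ if the poles have the same top and $2$ owns it, and in the order $1,2,3,\dots,n$ otherwise.
\end{definition}

If the poles have different tops, their order is immaterial. The next lemma extends the argument for Lemma~5 of \citet{BL}.

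\begin{lemma}\label{lem:insert}
Let some agents with fixed reports pick in a fixed order, and insert $r$ further agents, with any reports, at any positions. At each point of the original order, the set of remaining objects is a subset of what it was, with one object missing for each agent inserted so far. Hence each original agent receives one of her $r+1$ best objects among those originally available to her.
\end{lemma}

\begin{proof}
Let $X'\subseteq X$ be the remaining sets with and without the insertions. An inserted agent removes an object from $X'$ only. An original agent removes her best object $x$ from $X$; if $x\in X'$, she removes it from $X'$ too. The inclusion is therefore preserved, and the rest follows by counting.
\end{proof}

Every bipolar serial dictatorship is efficient. It is strategy-proof: an agent $j\geq3$ picks from a set she cannot affect, and a pole receives her best object in $O$, excluding the other pole's top if the other pole owns it. On a line of any agent, the order of the other agents is fixed, so Lemma~\ref{lem:insert} with $r=1$ bounds bilateral power by two.

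\section{Minimal bilateral power}\label{sec:minimal}

We first describe the additional rules that arise with three agents and three objects. Their main parameter names, for each object, the agent who is left with it when everyone ranks it last.

\begin{definition}[Leftover rule]\label{def:leftover}
Let $n=m=3$ and let $L:O\to N$ be any map. For each labelling $O=\{x,y,z\}$, specify an order $\succ_{x|y}$ of the agents as follows.
\begin{itemize}
\item If $L(y)\neq L(z)$, then $\succ_{x|y}$ ranks $L(y)$ first and $L(z)$ last. Thus $\succ_{x|z}$ is its reverse.
\item If $L(y)=L(z)$, then $\succ_{x|y}$ and $\succ_{x|z}$ coincide and rank this agent last. Either of the other two agents may be first.
\end{itemize}
The associated \emph{leftover rule} is defined by three cases.
\begin{enumerate}
\item[(i)] If the tops are distinct, everyone receives her top.
\item[(ii)] If $p$ and $q$ have top $x$, $r$ has top $y$, and $p\succ_{x|y}q$, then $p$ receives $x$. Agent $q$ receives $y$ if she ranks it second and $q\succ_{y|x}r$, and receives $z$ otherwise. Agent $r$ receives the remaining object.
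\item[(iii)] If everyone has top $x$, consider the agent in the middle of both orders for $x$, and let $y$ be her second choice. The first, second and third agents of $\succ_{x|y}$ receive $x$, $y$ and $z$ respectively.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:sym}
Let $L(a)=1$, $L(b)=2$ and $L(c)=3$. The rule is invariant under every simultaneous relabelling of agents and objects that respects $L$. Suppose that $R_1:abc$ and that agent $3$ has top $a$. As agent $2$ ranks $a$, $b$ or $c$ first, agents $(1,2,3)$ receive $(b,a,c)$, $(a,b,c)$ or $(b,c,a)$. Agent $2$ can thus obtain every object, while moving each other agent between only two. By symmetry, all three agents are potentially free.
\end{example}

\begin{theorem}\label{thm:main}
Let $m\geq n\geq2$. The following statements about a rule $\phi$ are equivalent:
\begin{enumerate}
\item[(i)] $\phi$ is efficient and strategy-proof, and $\pow(\phi)\leq2$.
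\item[(ii)] $\phi$ is a bipolar serial dictatorship, or $n=m=3$ and $\phi$ is a leftover rule.
\end{enumerate}
There are 66 leftover rules. The 24 with constant $L$ are the bipolar serial dictatorships, and the other 42 are bossy.
\end{theorem}

The proof, in Appendices~\ref{app:three} and~\ref{app:main}, rests on two lemmas. The first recovers non-bossiness on certain lines.

\begin{lemma}\label{lem:chain}
Let $\phi$ be efficient with $\pow(\phi)\leq2$, and fix $i$ and $R_{-i}$. For $j\neq i$, let $\nu_j$ be the $R_j$-best element of $\M_{i|j}(R_{-i})$. If the objects $\nu_j$ are distinct, then $i$ is non-bossy on this line. In particular, this holds if the agents other than $i$ have distinct tops.
\end{lemma}

\begin{proof}
Let $\mu$ be an assignment chosen on the line and put $j_0=i$. Given $j_t$, let $j_{t+1}$ be the agent with $\nu_{j_{t+1}}=\mu_{j_t}$, and stop if there is none. The successor map is injective and never takes the value $i$, so the agents in this chain are distinct. For $t\geq1$, agent $j_t$ does not receive $\nu_{j_t}$, so she receives the only other element of $\M_{i|j_t}(R_{-i})$. Hence $\mu_i$ determines the chain and the objects of its members.

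Leave these objects unchanged and give $\nu_j$ to each agent $j$ outside the chain. This is an assignment, and nobody finds it worse than $\mu$. By efficiency it equals $\mu$, which is therefore determined by $\mu_i$.

If the other agents have distinct tops, they all receive them when $i$ ranks a further object first. Each $\nu_j$ is then the top of $j$.
\end{proof}

\subsection*{Contests}

Let $\phi$ be efficient and strategy-proof. A profile is a \emph{contest} between $i$ and $j$ for $x$ if both have top $x$ and the other agents have distinct tops different from $x$. Its \emph{holes} are the objects that are nobody's top; there is at least one. Under any serial dictatorship, and hence under $\phi$, one of $i$ and $j$ receives $x$. We call her the \emph{winner} and the other the \emph{loser}.

The loser's menu consists of the holes, together with those tops $y\neq x$ for which she would win the contest created by ranking $y$ first. If she receives a hole, then by efficiency everyone else receives her top. Moreover, she receives $x$ if the winner switches to a hole, so $\pow(\phi)\geq2$.

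\begin{lemma}\label{lem:tops}
If $\phi$ is efficient and strategy-proof with $\pow(\phi)\leq2$, then the winner of a contest depends only on the agents' tops.
\end{lemma}

\begin{proof}
Consider a contest between $i$ and $j$ for $x$, with a hole $h$. By strategy-proofness, neither contestant can change the winner while keeping her top. Suppose that another agent $k$ has reports $R_k$ and $R_k'$, both with top $y$, under which $i$ and $j$ win respectively. We may take $R_i:xh\dots$ and $R_j:xy\dots$.

Under $R_k'$, agent $i$ receives $h$, so $k$ receives $y$. Then $k$ also receives $y$ under $R_k$, where $i$ receives $x$. Hence neither $x$ nor $y$ is in the menu of $j$ under $R_k$.

Now let $j$ report $R_j':yx\dots$, which creates a contest with $k$ for $y$. Agent $k$ wins it under $R_k$, and thus also under $R_k'$. The agents other than $k$ have distinct tops, so by Lemma~\ref{lem:chain} the two assignments coincide. Thus $j$ receives neither $y$ nor $x$ under $R_k'$. But $x$ is in her menu under $R_k'$, a contradiction.
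\end{proof}

The rest of the proof proceeds as follows. Appendix~\ref{app:three} settles the case $n=m=3$. Appendix~\ref{app:main} shows that no bossy leftover rule is a restriction of a larger rule satisfying~(i) (Claims~1--4). Contests are then decided by the priorities of a bipolar serial dictatorship (Claim~5), and Lemma~\ref{lem:chain} extends this agreement to all profiles (Claim~6).

\paragraph{Remark}
Neither efficiency nor strategy-proofness can be dropped. A constant rule is strategy-proof with bilateral power one. For $m\geq3$, use the order $1,2,3,\dots,n$ if $R_1=R_2$ and the order $2,1,3,\dots,n$ otherwise. This rule is efficient and has bilateral power two by Lemma~\ref{lem:insert}, but agent $1$ can gain by copying the report of agent $2$.

\section{Complete freedom}\label{sec:freedom}

Under a bipolar serial dictatorship, only the poles can be potentially free. We now show that raising bilateral power by one suffices to make everyone potentially free. The rule moves an agent to the front of the queue when her predecessors would otherwise pick a prescribed sequence of objects. We choose these sequences so far apart that no single agent can switch from one to another.

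\begin{theorem}\label{thm:three}
For all $m\geq n\geq3$, there is an efficient and strategy-proof rule $\phi$ with $\pow(\phi)\leq3$ under which every agent is potentially free.
\end{theorem}

\begin{proof}
Choose distinct objects $o_1,\dots,o_{n-3},e_0,e_1,e_2$, and read the indices of $e$ modulo $3$. Let $\psi$ be the bipolar serial dictatorship in which agent $2$ owns $e_0$ and $e_2$, and agent $1$ owns everything else. For $3\leq j\leq n$, say that $j$ is \emph{called} at $R$ if
\[
(\psi_1(R),\dots,\psi_{j-1}(R))=(o_1,\dots,o_{j-3},e_j,e_{j-1}).
\]
This depends only on $R_1,\dots,R_{j-1}$. Let $\sigma_3$ be the order $2,1,3,\dots,n$, and let $\sigma_j$ be the order $1,2,3,\dots,n$ for $j\geq4$.

\textbf{Claim A}: \emph{Across all profiles on a given line, at most one agent is called.}

Fix a line of agent $p$ and $t\geq2$. The sets of objects that $\psi$ assigns to $\{1,\dots,t\}$ at two profiles on the line have at least $t-1$ elements in common. For $p>t$ they are equal. For $p\leq t$, by Lemma~\ref{lem:insert}, both contain the objects that the other $t-1$ agents would pick without $p$.

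Suppose that $j<j'$ are called at profiles on the line, and take $t=j-1$. Where $j$ is called, the set contains $e_j$ and $e_{j-1}$. Where $j'$ is called, it is $\{o_1,\dots,o_{j-2},e_{j+1}\}$ if $j'=j+1$, and $\{o_1,\dots,o_{j-1}\}$ otherwise. It contains neither $e_j$ nor $e_{j-1}$, a contradiction. \hfill$\diamond$

\textbf{Claim B}: \emph{If $j$ is called somewhere on a line, then $\psi$ agrees on the whole line with the serial dictatorship for $\sigma_j$.}

Under $\psi$, the two objects assigned to the poles include both of their tops. Where $j$ is called, these objects are $e_0,e_2$ if $j=3$, they are $o_1,e_1$ if $j=4$, and they are $o_1,o_2$ if $j\geq5$. In each case the first agent of $\sigma_j$ owns both. At least one pole keeps her top along the line, so whenever the poles have a common top, the first agent of $\sigma_j$ owns it. \hfill$\diamond$

Define $\phi(R)=\psi(R)$ if nobody is called. If $j$ is called, let $\phi(R)$ result from the order $\sigma_j^+$, obtained from $\sigma_j$ by moving $j$ to the front. By Claim~A this is well defined. It is efficient because each assignment results from some order.

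To check strategy-proofness and the bound on power, fix a line of agent $p$. If nobody is called on it, then $\phi=\psi$ there. Otherwise exactly one agent $j$ is called on it. If $p\geq j$, then $j$ is called on the whole line, where $\phi$ is thus a fixed serial dictatorship. So suppose that $p<j$. By Claim~B, $\phi$ uses either $\sigma_j$ or $\sigma_j^+$ at each profile of the line.

Let $X$ be the set available to $p$ under $\sigma_j$. By Lemma~\ref{lem:insert}, the set available to her under $\sigma_j^+$ is $X\setminus\{u\}$ for some $u\in X$ independent of $R_p$. By Claim~B, whether $j$ is called depends on $R_p$ only through her best object in $X$. If that object is not $u$, she receives it under both orders. Consequently, if picking $u$ under $\sigma_j$ causes $j$ to be called, $p$ always receives her best object in $X\setminus\{u\}$. If it does not, she always receives her best object in $X$. In either case she cannot manipulate.

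Both orders arise by inserting $p$ and $j$ into the same order of the other agents. By Lemma~\ref{lem:insert}, each of these other agents receives at most three different objects on the line. Agent $j$ receives her top under $\sigma_j^+$, and one of two objects under $\sigma_j$. Hence $\pow(\phi)\leq3$.

It remains to find full menus. An agent $j\geq3$ is called, and so picks first, when her predecessors have tops $o_1,\dots,o_{j-3},e_j,e_{j-1}$. For agent $1$, let all others have top $e_1$. Then $\psi$ gives agent $1$ her top. A call is possible only for some $j\geq4$, and only if her top is $o_1$; then $j$ picks $e_1$ and she picks $o_1$. For agent $2$, let all others have top $e_0$. Then $\psi$ gives agent $2$ her top. Only agent $3$ can be called, and only if the top of agent $2$ is $e_2$; then agent $3$ picks $e_0$ and agent $2$ picks $e_2$.
\end{proof}

\begin{corollary}\label{cor:frontier}
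Let $m\geq n\geq2$ and $1\leq k\leq n$. Among efficient and strategy-proof rules with at least $k$ potentially free agents, the least bilateral power is two if $k\leq2$ or $n=m=3$, and three otherwise.
\end{corollary}

\begin{proof}
Bilateral power is at least two. For $k\leq2$, take a bipolar serial dictatorship in which both poles own an object. For $n=m=3$, take Example~\ref{ex:sym}. In all other cases, Theorem~\ref{thm:main} gives the lower bound and Theorem~\ref{thm:three} attains it.
\end{proof}

\subsection*{Top trading cycles}

Let $m=n\geq4$. The top trading cycles rule (TTC) endows each agent $i$ with an object $\omega_i$. In each round, every remaining agent points to the owner of her best remaining object, and the agents in cycles trade and leave \citep{ShapleyScarf}. It is strategy-proof \citep{Roth}. Theorem~3 of \citet{BL} states that three properties of an efficient and group-strategy-proof rule are equivalent:
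\begin{enumerate}
\item[(a)] it is a TTC rule;
\item[(b)] every agent is potentially free;
\item[(c)] for all $i\neq j$ there is an $R_{-i}$ with $\M_{i|j}(R_{-i})=O$.
\end{enumerate}
Without non-bossiness, only the implications from (a) remain.

\begin{proposition}
For every $m=n\geq4$, there is an efficient and strategy-proof rule satisfying (b) but neither (a) nor (c), and one satisfying (c) but neither (a) nor (b).
\end{proposition}

\begin{proof}
Since (a) implies (b) and (c), Theorem~\ref{thm:three} provides the first rule. The second is a bossy modification of a rule with one broker in the sense of \citet{PU}.

Move $\omega_1$ to the bottom of agent $1$'s report, and let $\tau(R)$ be the TTC assignment at the modified profile. Let $C$ consist of agent $1$ and all agents reached from her along the first-round pointers. If these pointers return to agent $1$, let the cycle $C$ trade, and let the other agents pick in the order in which agent $1$ ranks their endowments. Otherwise choose $\tau(R)$. Call this rule $\phi$.

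Each assignment results from a serial dictatorship at the original profile: list the agents in their order of departure, with agent $1$ last within her cycle. Thus $\phi$ is efficient. Under $\tau$, agent $1$ receives her best object other than $\omega_1$ in her TTC menu, unless that menu is $\{\omega_1\}$. Hence $\tau$ is strategy-proof and never offers her a full menu. No agent can affect whether she belongs to $C$, and members of $C$ receive the same object under $\phi$ as under $\tau$. An agent outside $C$ can affect neither the case that applies, nor the cycle, nor the picking order. So $\phi$ is strategy-proof and violates (b).

For (c), first let $i=1$, and give all others the same ranking, with top $\omega_1$. By ranking $\omega_j$ first, agent $1$ gives $\omega_1$ to $j$. By ranking $\omega_l$ first, where $l\notin\{1,j\}$, and choosing the picking order, she can give $j$ any object other than $\omega_1$ and $\omega_l$. There are at least two choices of $l$, so all objects occur.

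If $i\neq1$, list the agents as $q_1=i,q_2,\dots,q_n=j$ with $1\in\{q_{n-1},q_n\}$, and write $w_t$ for the endowment of $q_t$. Let $R_{q_t}:w_{t-1}w_n\dots$ for $1<t<n$, and let $R_j:w_1w_2\dots w_n$. Suppose that $i$ has top $w_t$. If $t\leq n-2$, the only first-round cycle is $\{q_1,\dots,q_t\}$. It excludes agent $1$, so $\tau$ applies, and $j$ next trades with $q_{t+1}$ to receive $w_{t+1}$. If $t=n-1$, agent $j$ is left with $w_n$. If $t=n$, she receives $w_1$.
\end{proof}

\section{Conclusion}

Non-bossiness plays different roles in the two characterisations of \citet{BL}. Minimal bilateral power forces a bipolar serial dictatorship without it, apart from one market whose exceptions we have listed. By contrast, the large bilateral power that accompanies potential freedom for all depends on it: for $m=n\geq4$, dropping non-bossiness lowers the required power from $n$ to exactly three.

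The rule of Theorem~\ref{thm:three} promotes agents only at special profiles and remains unequal on average. We leave open whether bilateral power can stay bounded as $n$ grows when an efficient and strategy-proof rule must also be balanced in the sense of \citet{LV}, that is, must give all agents the same rank distribution under uniformly random preferences.

\section*{Appendix}
\appendix

\section{Three agents and three objects}\label{app:three}

We prove Theorem~\ref{thm:main} for $n=m=3$. The objects are $a,b,c$, in any labelling. A triple of objects lists the assignments of agents $(i,j,k)$.

\subsection*{Leftover rules have the stated properties}

Each assignment in Definition~\ref{def:leftover} results from some order, so it is efficient. We check strategy-proofness and the bound on power line by line.

First take a line of $p$ on which $q$ and $r$ have distinct tops $x$ and $y$, and let $z$ be the third object. If $p=L(z)$, the assignment is constant on the line. Otherwise, by symmetry, let $r=L(z)$. If $p$ has top $y$ or $z$, she receives it and $q$ receives $x$. If $p$ has top $x$, the $\succ_{x|y}$-higher of $p$ and $q$ receives $x$, and the other receives her second choice. Thus $p$ obtains her best object in a fixed set, which is $O$ or $\{y,z\}$. Agent $q$ receives one of her two best objects, and $r$ receives $y$ or $z$.

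Next take a line on which the other two agents both have top $a$. If $L(b)=L(c)$, the rule agrees with the serial dictatorship for $\succ_{a|b}$ whenever at least two agents have top $a$, and we are done. Otherwise put $i=L(b)$ and $j=L(c)$. The assignments on the lines of $k$ and $j$ are as follows; those of $i$ are symmetric to those of $j$.
\[
\begin{array}{l|cccc}
\text{own report} & abc & acb & b\dots & c\dots\\ \hline
\text{line of }k & (a,c,b) & (b,a,c) & (a,c,b) & (b,a,c)\\
\text{line of }j,\ R_k:acb & (b,a,c) & (b,a,c) & (a,b,c) & (b,c,a)\\
\text{line of }j,\ R_k:abc & (a,c,b) & (a,c,b) & (a,c,b) & (b,c,a)
\end{array}
\]
The reporting agent receives her best object in $\{b,c\}$, $O$ and $\{c\}$ respectively, and each other agent receives two different objects. The last row shows that the rule is bossy whenever $L$ is not constant.

The orders $\succ_{x|y}$, and hence $L$, can be read off the contests, so different parameters give different rules. The three constant maps $L$ give $3\cdot2^3=24$ rules. These are the bipolar serial dictatorships, with the first agent of $\succ_{x|y}$ owning $x$. The 18 maps with two values give two rules each, and the six bijections give one each. This makes 42 bossy rules.

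\subsection*{There are no other rules}

We use an elementary fact about what \citet{HM} call impartial award rules.

\begin{lemma}\label{lem:cube}
Suppose that three agents have two reports each, that exactly one agent is marked at each profile, and that no agent can affect whether she is marked. Then some agent is never marked, and her report alone determines who is.
\end{lemma}

\begin{proof}
View the profiles as vertices of a cube, and let a bar denote the opposite report. If every agent is marked somewhere, then agents $1,2,3$ are marked on three disjoint edges in their respective directions. These must have the form $(*,u,v)$, $(w,*,\bar v)$ and $(\bar w,\bar u,*)$. The neighbours of $(w,\bar u,v)$ in directions $1,2,3$ then mark agents $3,1,2$, so nobody can be marked at this vertex, a contradiction. Finally, if one agent is never marked, neither of the other two can change the mark.
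\end{proof}

Let $\phi$ be efficient and strategy-proof with $\pow(\phi)\leq2$.

\textbf{Step 1}: \emph{For each object $z$, the same agent $L(z)$ receives $z$ whenever everyone ranks it last.}

Take $z=c$ and mark the recipient of $c$. An agent is marked exactly when her menu is $\{c\}$, so Lemma~\ref{lem:cube} applies. If the mark is not constant, we can label the agents so that $R_k:abc$ marks $i$ and $R_k:bac$ marks $j$. Fix $R_i:bac$ and $R_j:abc$. If $k$ has top $c$, the assignment is $(b,a,c)$. Hence $\M_{k|i}=\{b,c\}$ and $\M_{k|j}=\{a,c\}$ on this line. The assignment is therefore $(c,a,b)$ at $R_k:abc$ and $(b,c,a)$ at $R_k:bac$. So $k$ can manipulate, a contradiction. \hfill$\diamond$

By Lemma~\ref{lem:tops}, $L(z)$ loses every contest with hole $z$ in which she takes part, since we may let everyone rank $z$ last. Write $p\succ_{x|y}q$ if $p$ beats $q$ for $x$ when the third agent has top $y$. This is an order with $L(z)$ last. Case~(i) of Definition~\ref{def:leftover} holds by efficiency, and case~(ii) by our description of the loser's menu. It remains to verify the form of the orders and case~(iii), which we do for $x=a$.

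\textbf{Step 2}: \emph{Both hold if $L(b)\neq L(c)$.}

Put $i=L(b)$ and $j=L(c)$, and let both have top $a$. The assignment is $(a,c,b)$ if $k$ has top $b$, and $(b,a,c)$ if she has top $c$. Thus her menu contains $b$ and $c$, while $\M_{k|i}=\{a,b\}$ and $\M_{k|j}=\{a,c\}$.

Now let $k$ have top $a$ too. If she does not receive $a$, the assignment is $(a,c,b)$ for $R_k:abc$ and $(b,a,c)$ for $R_k:acb$. If she does, it is $(b,c,a)$, which is inefficient when $R_i:acb$ and $R_j:abc$. Hence each of $i$ and $j$ receives $a$ at some profile where all have top $a$. By Lemma~\ref{lem:cube}, marking the recipient of $a$, agent $k$ never does.

In particular, $j$ receives $c$ at $(R_i,R_j,R_k)=(acb,abc,abc)$, so $b$ is not in her menu there. If $k\succ_{a|b}i$, she would obtain $b$ by ranking it first, since $i$ would take the hole $c$. Thus $\succ_{a|b}$ is the order $i,k,j$. Symmetrically, $\succ_{a|c}$ is $j,k,i$. The assignments found above are those of case~(iii). \hfill$\diamond$

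\textbf{Step 3}: \emph{Both hold if $L(b)=L(c)$.}

Call this agent $j$, and label the others so that $i\succ_{a|b}k$. Suppose that $k\succ_{a|c}i$, and take $R_i:acb$ and $R_k:abc$. Then $j$ receives $c$ when her top is $b$, and $b$ when her top is $c$, contradicting strategy-proofness. So both orders are $i,k,j$.

Let everyone have top $a$, and let $y$ be the second choice of $k$. By case~(ii), the menus of $i$ and $k$ contain $b$ and $c$, while the menu of $j$ does not contain $y$. Nor does it contain $a$: otherwise $j$ would receive $a$ when reporting $ya\dots$, and both she and the recipient of $y$ would gain from an exchange.

So $i$ or $k$ receives $a$, and for given $R_j$ neither can change the recipient while keeping top $a$. Take $R_i:abc$ and $R_k:acb$. Then $j$ receives $b$. Since $b$ is in the menu of $i$, she must receive $a$. Thus $i$ always receives $a$, and $k$ receives her second choice, as in case~(iii). \hfill$\diamond$

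Hence $\phi$ is a leftover rule. \qed

\section{Proof of Theorem~\ref{thm:main} in all other markets}\label{app:main}

We showed in Section~\ref{sec:setting} that bipolar serial dictatorships satisfy~(i). Conversely, let $\phi$ satisfy~(i), with $(n,m)\neq(3,3)$. By Appendix~\ref{app:three}, each restriction of $\phi$ to three agents and three objects is a leftover rule. Call it \emph{exceptional} if its map $L$ is not constant. An exceptional restriction can be labelled so that
\begin{equation}\label{eq:exc}
L(b)=i,\qquad L(c)=j,\qquad i\succ_{a|b}k\succ_{a|b}j,\qquad j\succ_{a|c}k\succ_{a|c}i.
\end{equation}
We first show that there are none; for $n=2$ this is vacuous. By Lemma~\ref{lem:tops}, we may specify contests by their tops alone.

\textbf{Claim 1}: \emph{If $m>n$, no restriction is exceptional.}

\emph{Proof.} Suppose that \eqref{eq:exc} holds, and keep the other agents' reports fixed. Some object $d\notin\{a,b,c\}$ is not the top of any of them. In the restriction to $\{a,b,d\}$, the order $\succ_{a|d}$ equals $\succ_{a|b}$ or its reverse $\succ_{a|c}$. As \eqref{eq:exc} is symmetric under exchanging $(i,b)$ with $(j,c)$, we may assume that it equals $\succ_{a|c}$.

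Let $R_i:acd\dots$ and let $k$ have top $a$. If $j$ has top $b$, then $i$ receives $a$. If $j$ has top $d$, then $i$ loses $a$ and receives the hole $c$. If $j$ has top $c$, then $i$ loses $a$; being $L(b)$, she would also lose $c$, so she receives the hole $d$. This contradicts $\pow(\phi)\leq2$. \hfill$\diamond$

If $m=n\geq4$, we can add one further agent and her top to an exceptional restriction. This gives a rule for four agents and four objects that satisfies~(i) and has an exceptional restriction. In Claims~2--4 we may therefore assume that $n=m=4$, so that each contest has exactly one hole.

For an agent $p$ and distinct objects $y,x,z$, let $T(p,y;x,z)$ be the order of the other three agents in the contests for $x$ in which $p$ has top $y$ and the hole is $z$. The restriction in which $p$ takes $y$ is a leftover rule, so:
\begin{enumerate}
\item[(T1)] The last agent of $T(p,y;x,z)$ does not depend on $x$.
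\item[(T2)] If $z'$ is the fourth object, then $T(p,y;x,z')$ equals $T(p,y;x,z)$ or its reverse.
\end{enumerate}

\textbf{Claim 2}: \emph{For each object $z$, some agent $g(z)$ wins no contest with hole $z$.}

\emph{Proof.} Fix $z$ and write $\Lambda(p,y)$ for the last agent in (T1). For $y\neq z$, let $E_y$ be the graph on $N$ with edges $\{p,\Lambda(p,y)\}$, $p\in N$. It has no isolated vertex, so it is a star or contains a perfect matching. For $y\neq y'$, every edge of $E_y$ meets every edge of $E_{y'}$. Indeed, if $\{p,\Lambda(p,y)\}$ and $\{p',\Lambda(p',y')\}$ were disjoint, both $\Lambda(p,y)$ and $\Lambda(p',y')$ would lose their contest with hole $z$ in which $p$ and $p'$ have tops $y$ and $y'$.

If one of the three graphs is a star, then all are this star, and its centre can be taken as $g(z)$. Otherwise they contain the three different perfect matchings of $N$. They have no further edges, since a further edge would belong to the matching of another graph and miss that matching's other edge. In this case call $z$ \emph{paired}, and write $\pi^z_y(p)=\Lambda(p,y)$ for the partner of $p$ in $E_y$. The composition of any two of these three involutions is the third.

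Suppose that $z$ is paired and let $O=\{x,y,z,z'\}$. The last agent of $T(p,y;x,z)$ is $q=\pi^z_y(p)$. In the contest between the other two, $q$ has top $z'$, so the loser is $\pi^z_{z'}(q)=\pi^z_x(p)$. Thus $\pi^z_x(p)$ is the middle agent of $T(p,y;x,z)$, and by (T2) also of $T(p,y;x,z')$. Varying $p$, we see that every agent wins some contest with hole $z'$. So $z'$ is paired too, and the same computation gives $\pi^{z'}_x=\pi^z_x$.

It follows that all four objects are paired and that $\pi_x=\pi^z_x$ does not depend on $z\neq x$. For $x\neq y$ we have $\pi_x\neq\pi_y$, as we see by choosing $z\notin\{x,y\}$. This yields four different perfect matchings of four agents, which is impossible. \hfill$\diamond$

\textbf{Claim 3}: \emph{Suppose that \eqref{eq:exc} holds when the fourth agent $l$ has top $d$. Then the contest between $k$ and $l$ for $d$ has the same loser when $(i,j)$ have tops $(a,b)$ as when they have tops $(c,a)$. Moreover, this loser wins some contest.}

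\emph{Proof.} Call the two losers $\lambda$ and $\lambda'$ respectively. Fix $R_i:acbd$ and $R_j:abcd$, and let $l$ have top $d$. Agents $(i,j)$ receive $(a,c)$ if $k$ has top $b$, and $(b,a)$ if she has top $c$. So, whatever $k$ reports, $i$ receives $a$ or $b$, and $j$ receives $a$ or $c$. In particular, $j$ receives $c$ or $i$ receives $b$.

Let $k$ and $l$ both rank $d$ first and $a$ last. Suppose that $j$ receives $c$. Then she does not obtain $b$ by ranking it first. Doing so creates the first contest of the claim, whose hole is $c$, so $\lambda$ receives $b$ or $c$ there. If $\lambda$ received the hole, everyone else would receive her top. Hence $\lambda$ receives $b$. This means that she ranks $b$ second and that she beats $j$ in a contest for $b$. Symmetrically, if $i$ receives $b$, then $\lambda'$ ranks $c$ second.

If $\lambda\neq\lambda'$, we can let $\lambda$ rank $c$ second and $\lambda'$ rank $b$ second, which excludes both alternatives. So $\lambda=\lambda'$. When she ranks $b$ second, the first alternative must hold, so she wins a contest. \hfill$\diamond$

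\textbf{Claim 4}: \emph{If $n=m=4$, no restriction is exceptional.}

\emph{Proof.} We first show that $g$ is constant. Suppose that $g(b)=i\neq j=g(c)$. Then
\begin{equation}\label{eq:first}
i\text{ is first in }T(j,b;x,c)\quad\text{for each }x\notin\{b,c\}.
\end{equation}
To see this, let $y$ be the fourth object and let $p,q$ be the other two agents, in either order. The restriction in which $p$ takes $y$ has $L(b)=i$ and $L(c)=j$. So $i$ beats $q$ for $x$ when $j$ has top $b$ and $p$ has top $y$, which proves \eqref{eq:first}. Symmetrically, $j$ is first in $T(i,c;x,b)$.

Let $a,d$ be the remaining objects. By Claim~3, $T(j,b;d,c)$ and $T(i,c;d,b)$ have the same last agent. Call her $k$, and call the fourth agent $l$. By (T1), for both labellings $\{x,y\}=\{a,d\}$,
\[
T(j,b;x,c)=(i,l,k),\qquad T(i,c;x,b)=(j,l,k).
\]
By (T2), $T(j,b;x,y)$ and $T(i,c;x,y)$ are these orders or their reverses. Both include the contest between $k$ and $l$ for $x$ in which $j$ has top $b$ and $i$ has top $c$. Hence both are reversed or neither is.

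If both are reversed, then $k$ and $l$ win contests with hole $y$, so $g(y)\in\{i,j\}$. By symmetry let $g(y)=j$. Applying \eqref{eq:first} with $y$ in place of $c$ puts $i$ first in $T(j,b;x,y)=(k,l,i)$, a contradiction. So neither is reversed. Then $i$, $j$ and $l$ all win contests with hole $y$, and $g(y)=k$.

We have shown that whenever $g$ differs on two objects, it takes a common third value on the other two. Here $g(a)=g(d)=k$. Applying the same conclusion to the objects $a$ and $b$ gives $g(c)=g(d)$, that is, $j=k$. This contradiction shows that $g$ is constant.

So some agent wins no contest at all. If \eqref{eq:exc} held, each of $i,j,k$ would win a contest, and this agent would be the fourth one. She would then be the loser in Claim~3, who does win a contest. \hfill$\diamond$

We return to an arbitrary market with $(n,m)\neq(3,3)$, knowing that no restriction is exceptional.

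\textbf{Claim 5}: \emph{There is a bipolar serial dictatorship $\psi$ that selects the same winner as $\phi$ in every contest.}

\emph{Proof.} Consider a contest between $p$ and $q$ for $x$. Let a third agent $r$ change her top from $y$ to a hole $z$. The corresponding restriction to $(\{p,q,r\},\{x,y,z\})$ has constant $L$, so the winner is unchanged. Such moves connect all contests between $p$ and $q$ for $x$: we can give the other agents their desired tops one at a time, first moving any agent who is in the way to a hole. Thus the winner depends only on $p$, $q$ and $x$. Write $p\rhd_xq$ if $p$ wins.

For any three agents and any three objects, one of these agents loses to both others at all three objects, again because $L$ is constant. Hence each $\rhd_x$ has no cycle of length three and is an order. Moreover, the lowest of any three agents is the same for all $x$. It follows that, in any set of at least three agents, the lowest is the same for all $x$. Removing the lowest agent repeatedly, we can label the agents so that every $\rhd_x$ is $1,2,3,\dots,n$ or $2,1,3,\dots,n$. Let the first agent of $\rhd_x$ own $x$. \hfill$\diamond$

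\textbf{Claim 6}: \emph{Let $H=\{1,\dots,t\}$ and $j=t+1$, where $2\leq t<n$, and fix reports for $H$ with distinct tops. Alternatively, let $H$ consist of one pole, with a fixed report whose top she owns, and let $j$ be the other pole. Let $A$ be the set of tops of $H$ and let $K=N\setminus(H\cup\{j\})$. Suppose that $\phi=\psi$ for all $(R_j,R_K)$ at which the top of $j$ is outside $A$. Then $\phi=\psi$ for all $(R_j,R_K)$.}

\emph{Proof.} At these profiles, $\psi$ lets $H$ pick first, then $j$, and then $K$ in increasing order. Given $R_K$, let $\nu$ be the result of this order when $j$ is omitted, and let $h$ be an object that $\nu$ leaves unassigned.

We first show that $j$ is non-bossy on her line. If her top is $h$, then by hypothesis the others receive $\nu$. If her top is $\nu_k$ for some $k\in K$, then she receives it, the agents before $k$ keep their objects, and $k$ receives an object worse than $\nu_k$. Since $|\M_{j|k}|\leq2$, the object $\nu_k$ is the best element of $\M_{j|k}$. The members of $H$ receive their tops under $\nu$. So Lemma~\ref{lem:chain} applies.

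By hypothesis, the menu of $j$ contains $O\setminus A$. Call $R_K$ \emph{good} if her menu equals $O\setminus A$. In that case $\phi=\psi$ on the whole line: $j$ receives her best object outside $A$, and by non-bossiness the assignment is the one chosen when she ranks that object first.

We show that every $R_K$ is good, by induction on the number of agents $k\in K$ whose top is not $\nu_k$. If there are none, the agents other than $j$ have distinct tops. By ranking $x\in A$ first, $j$ enters a contest with a member of $H$, which she loses by Claim~5. So $R_K$ is good.

Otherwise choose such an agent $k$, and obtain $R_k^*$ from $R_k$ by moving $\nu_k$ to the top. This leaves $\nu$ unchanged, so the new profile of $K$ is good by induction. Suppose that some $x\in A$ is in the menu of $j$ at $R_K$, and consider
\[
R_j':x\,\nu_k\dots,\qquad R_j'':x\,h\dots.
\]
When $k$ reports $R_k^*$, the assignments are those of $\psi$. She therefore receives $\nu_k$ under $R_j''$ but not under $R_j'$. So $\nu_k$ is in her menu under $R_j''$ but not under $R_j'$.

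Now let $k$ report $R_k$. Under $R_j'$ she does not receive $\nu_k$. Under $R_j''$ she receives an object at least as good as $\nu_k$, and hence $\nu_k$ itself, since this is the best element of $\M_{j|k}$. But $j$ receives $x$ under both reports, contradicting non-bossiness. So $R_K$ is good. \hfill$\diamond$

By efficiency, $\phi=\psi$ when all $n$ tops are distinct. Applying Claim~6 for $t=n-1,\dots,2$ shows that $\phi=\psi$ whenever the poles have different tops. If they have the same top, apply Claim~6 once more, with $H$ consisting of its owner. Hence $\phi=\psi$ at every profile. \qed

\end{document}
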